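\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\curv}{H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Density estimates for nonlocal minimal surfaces by bisection]{Volumetric density estimates for nonlocal minimal surfaces by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
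In this article, we give a short and elementary proof of the theorem of Kwaśnicki and Thompson that viscosity subsolutions of nonlocal mean curvature equations with Lebesgue null boundary satisfy a universal volumetric density estimate. Repeated bisection of a cube locates one touching ball, and comparison with a half-space bounds the curvature at the point of contact. The argument covers their whole class of kernels and uses no maximal function, covering lemma, or rearrangement inequality. We also recover their result that sparse subsolutions have fat boundary.
\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces are the critical points of area. Their nonlocal counterparts, introduced by Caffarelli, Roquejoffre, and Savin \cite{CRS10}, arise when area is replaced by a long-range interaction between a set and its complement. Given \(s\in(0,1)\), a Borel set \(E\subset\R^d\), and an open set \(\Omega\), the \emph{\(s\)-perimeter} \(\Per_s(E;\Omega)\) is the integral of \(|x-y|^{-d-s}\) over those pairs \((x,y)\in E\times(\R^d\setminus E)\) which have at least one member in \(\Omega\). Its first variation is the \emph{\(s\)-mean curvature}
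\[
 \curv_{s,E}(x)=\lim_{\rho\to0^+}\int_{\R^d\setminus B_\rho}\frac{\tilde\chi_E(x+z)}{|z|^{d+s}}\,dz,
 \qquad \tilde\chi_E=1-2\chi_E .
\]
We call \(\partial E\) an \emph{\(s\)-minimal surface} if \(\curv_{s,E}\) vanishes on it; the set \(E\) need not be a minimiser. Throughout, balls are open, \(B_\rho=B_\rho(0)\), and \(|F|\) is the Lebesgue measure of \(F\).

\subsection{Density estimates}

A set \(E\) with \(0\in\partial E\) satisfies a \emph{volumetric density estimate} if
\begin{equation}
 \min\{|E\cap B_R|,\,|B_R\setminus E|\}\ge\delta|B_R| \qquad\text{for all }R>0. \tag{V}\label{V}
\end{equation}
The aim is to obtain this with a constant \(\delta>0\) that does not depend on \(E\).

\subsubsection{Classical minimal surfaces}
Minimisers of the classical perimeter satisfy~\eqref{V}, see \cite[Theorem 16.14]{Mag12}. Stationary sets need not, as the region between two parallel hyperplanes shows.

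\subsubsection{Nonlocal minimal surfaces}
For minimisers of the \(s\)-perimeter, \eqref{V} goes back to \cite[Theorem 4.1]{CRS10}. Cozzi and Thompson obtained it for \(s\)-minimal surfaces with an upper perimeter bound, such as stable ones, and also at small scales around a point with a touching ball \cite[Propositions 2.9 and 2.10]{CT26}. Kwaśnicki and Thompson \cite{KT26} then showed that, in contrast with the classical case, stationarity is enough. The model case of their result reads as follows.

\begin{theorem}\label{thm:model}
Let \(0<s<\alpha<1\), and let \(E\subset\R^d\) be open, with boundary of class \(C^{1,\alpha}\) passing through the origin. If \(\curv_{s,E}\) vanishes on \(\partial E\), then \(|E\cap B_R|\ge\delta|B_R|\) for every \(R>0\), where \(\delta=\delta(d,s)>0\).
\end{theorem}

Their full theorem allows rough kernels and rough sets. The purpose of this article is to give a simpler proof of it. We refer to \cite[\S1.1]{KT26} for further history, including that of surface density estimates.

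\subsection{Main results}

We work in the setting of \cite{KT26}. Let \(d\ge1\), and let \(k:(0,+\infty)\to(0,+\infty)\) and \(K:\R^d\setminus\{0\}\to\R\) be Borel functions satisfying
\begin{gather}
 K(z)=K(-z),\qquad \lambda k(|z|)\le K(z)\le\Lambda k(|z|), \label{K1}\\
 T_k:=\frac1{\bar r^dk(\bar r)}\int_{\bar r}^{+\infty}t^{d-1}k(t)\,dt<+\infty, \label{K2}\\
 k\text{ is non-increasing on }(0,\bar r), \label{K3}\\
 A\Bigl(\frac{r_2}{r_1}\Bigr)^a\le\frac{k(r_2)}{k(r_1)}\le B\Bigl(\frac{r_2}{r_1}\Bigr)^b
 \qquad\text{whenever }0<r_1<r_2\le\bar r. \label{K4}
\end{gather}
Here \(\bar r>0\), \(0<\lambda\le\Lambda\), \(0<A\le B\), and \(-d-1<a<b<-d\). We refer to \(d,\lambda,\Lambda,A,B,a,b\), and \(T_k\) as the \emph{data}; the radius \(\bar r\) is not among them. The kernel \(K\) is integrable away from the origin, and the associated nonlocal mean curvature at \(x\in\partial E\) is
\begin{equation}
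 \curv_{K,E}(x)=\lim_{\rho\to0^+}\int_{\R^d\setminus B_\rho}\tilde\chi_E(x+z)K(z)\,dz. \label{H}
\end{equation}
Boundaries and closures are topological, and sets are not identified up to null sets.

\begin{defn}[Viscosity subsolutions]
Given a Borel set \(E\), an open set \(\Omega\), and \(C_0\in\R\), we write \(\curv_{K,E}\le C_0\) in \(\Omega\) \emph{in the viscosity sense} if \(\curv_{K,E}(x)\le C_0\) at each \(x\in\partial E\cap\Omega\) that lies on the boundary of a ball disjoint from \(E\).
\end{defn}

The limit~\eqref{H} exists at such points, see Lemma~\ref{lem:touch}. The last assertion of the following theorem is the main result of Kwaśnicki and Thompson \cite[Theorem 1.2]{KT26}.

\begin{theorem}\label{thm:density}
Assume~\eqref{K1}--\eqref{K4}, and let \(M\ge0\) and \(0<R<\bar r\). Let \(E\subset\R^d\) be a Borel set with \(0\in\partial E\) such that \(\curv_{K,E}\le MR^dk(R)\) in \(B_{R/2}\) in the viscosity sense. Then
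\begin{equation}
 |\overline E\cap B_{R/4}|\ge\delta|B_R|, \label{closure}
\end{equation}
where \(\delta>0\) depends only on \(M\) and the data. In particular, if \(|\partial E|=0\), then
\[
 |E\cap B_R|\ge\delta|B_R|.
\]
\end{theorem}

The bound~\eqref{closure} for the closure is not stated in \cite{KT26}, but it can be extracted from the argument there. What we claim as new is the proof. We also record the consequences drawn in \cite[Corollaries 1.3--1.5]{KT26}.

\begin{corollary}\label{cor:scales}
In Theorem~\ref{thm:density}, suppose that \(|\partial E|=0\) and that the curvature bound holds in all of \(B_R\). Then \(|E\cap B_r|\ge\delta|B_r|\) for \(0<r<\min\{2R,\bar r\}\), where \(\delta>0\) depends only on \(M\) and the data.
\end{corollary}

\begin{corollary}\label{cor:global}
Let \(s\in(0,1)\), and assume~\eqref{K1} with \(k(t)=t^{-d-s}\). Let \(E\) be a Borel set with \(0\in\partial E\) and \(|\partial E|=0\) such that \(\curv_{K,E}\le0\) in \(\R^d\) in the viscosity sense. Then \(|E\cap B_r|\ge\delta|B_r|\) for every \(r>0\), where \(\delta=\delta(d,s,\lambda,\Lambda)>0\).
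\end{corollary}

\begin{corollary}\label{cor:surface}
Suppose that both \(E\) and \(\R^d\setminus E\) satisfy the hypotheses of Corollary~\ref{cor:global}. Let \(\alpha\in(0,1]\), and let \(\Per_1\) denote the classical perimeter. Then \(\Per_\alpha(E;B_r)\ge\delta\Per_\alpha(B_r;\R^d)\) for every \(r>0\), where \(\delta=\delta(d,\alpha,s,\lambda,\Lambda)>0\).
\end{corollary}

Finally, \eqref{closure} leads directly to the theorem on fat boundaries \cite[Theorem 1.6]{KT26}.

\begin{theorem}\label{thm:fat}
Under the hypotheses of Theorem~\ref{thm:density}, and with the same \(\delta\), suppose that \(|E\cap B_R|<\delta|B_R|\). Then \(\curv_{K,E}=+\infty\) on a subset of \(\partial E\cap B_{R/4}\) of positive Lebesgue measure.
\end{theorem}

Let us compare the two proofs of Theorem~\ref{thm:density}. We keep the plan of \cite{KT26}: find an exterior touching ball near which \(E\) is sparse, and show that the curvature at the point of contact is too large. In \cite{KT26}, the first step uses the Hardy--Littlewood maximal inequality to produce a set of positive measure on which \(E\) is sparse at every scale. The second uses two-sided bounds for the curvature of a ball, results on \(O\)-regularly varying functions, a representation formula, and a rearrangement inequality. Altogether there are six lemmas.

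Here each step is one short lemma. Since a single ball is all that is needed, we find it by the pigeonhole principle, following one nested sequence of cubes (Lemma~\ref{lem:bisect}). We then compare \(E\) with the tangent half-space, whose curvature is zero, so that the curvature of a ball is never computed (Lemma~\ref{lem:touch}). The only tools are monotone convergence, polar coordinates, and the intermediate value theorem.

Both devices have classical roots. The bisection can be seen as one branch of a Calderón--Zygmund stopping time argument \cite{CZ52}, and its conclusion is in the spirit of the ink-spots lemma of Krylov and Safonov \cite{KS80}. Splitting the curvature along a tangent hyperplane is standard, and appears for example in the work of Imbert \cite{Imb09}.

\subsection{Organisation of paper}
Section~\ref{sec:prelim} contains the curvature bound at a touching point. Section~\ref{sec:density} contains the bisection argument and the proofs of Theorem~\ref{thm:density}, its corollaries, and Theorem~\ref{thm:model}. Theorem~\ref{thm:fat} is proved in Section~\ref{sec:fat}.

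\section{Preliminaries on viscosity solutions}\label{sec:prelim}

Assumptions~\eqref{K1}--\eqref{K4} are in force from now on. Since \(b+d<0\), \eqref{K4} gives
\begin{equation}
 t^dk(t)\le Br^dk(r)\qquad\text{for }0<r<t\le\bar r. \label{almost}
\end{equation}

The existence statement in the next lemma is known, see \cite[Section 4]{Cab20}, and the lower bound is a variant of \cite[Proposition 2.10]{CT26} and \cite[Lemma 3.3]{KT26}. One computation gives both. The restriction \(r<\bar r\) is harmless, because a touching ball can always be shrunk.

\begin{lemma}\label{lem:touch}
Let \(E\) be a Borel set, \(0<r<\bar r\), \(B_r(y)\cap E=\varnothing\), and \(x\in\partial E\cap\partial B_r(y)\). Then \(\curv_{K,E}(x)\) exists in \((-\infty,+\infty]\). If, moreover, \(|E\cap B_{\epsilon r}(x)|\le\frac14|B_{\epsilon r}|\) for some \(\epsilon\in(0,1)\), then
\[
 \curv_{K,E}(x)\ge\bigl(c\,\epsilon^{b+d}-C\bigr)r^dk(r).
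\]
The constants \(c,C>0\) depend only on the data.
\end{lemma}

\begin{proof}
Translate so that \(x=0\), and let \(P=\{z:z\cdot y<0\}\). As \(K\) is even, the integral of \(\tilde\chi_PK\) over \(\R^d\setminus B_\rho\) is zero. We may therefore replace \(\tilde\chi_E\) in~\eqref{H} by \(\tilde\chi_E-\tilde\chi_P=2\chi_{P\setminus E}-2\chi_{E\setminus P}\). By monotone convergence,
\begin{equation}
 \curv_{K,E}(0)=2\int_{P\setminus E}K(z)\,dz-2\int_{E\setminus P}K(z)\,dz, \label{split}
\end{equation}
provided that the last integral is finite.

To bound that integral, let \(z=t\omega\in E\setminus P\), with \(t>0\) and \(|\omega|=1\). Since \(|z-y|\ge r=|y|\), we have \(0\le2z\cdot y\le t^2\). Hence \(0\le\omega\cdot y/r\le\eta\), where \(\eta=\min\{1,t/r\}\). This band of the unit sphere has surface measure at most \(d2^{d-1}\eta\), because the cone joining it to the origin fits in a box of volume \(2^{d-1}\eta\). Integrating in polar coordinates and using~\eqref{K1}, \eqref{K2}, \eqref{K4}, and~\eqref{almost}, we obtain
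\begin{align*}
 2\int_{E\setminus P}K(z)\,dz
 &\le d2^d\Lambda\biggl(\frac1r\int_0^rt^dk(t)\,dt+\int_r^{\bar r}t^{d-1}k(t)\,dt+T_k\,\bar r^dk(\bar r)\biggr)\\
 &\le d2^d\Lambda\biggl(\frac1{A(a+d+1)}+\frac B{|b+d|}+BT_k\biggr)r^dk(r)=:Cr^dk(r).
\end{align*}
This proves~\eqref{split}, and with it the existence of the curvature.

Now \(P\) fills half of \(B_{\epsilon r}\). If \(E\) fills at most a quarter, then \(P\setminus E\) fills at least a quarter. On this ball \(K\ge\lambda B^{-1}\epsilon^bk(r)\), by~\eqref{K1} and~\eqref{K4}. Hence
\[
 2\int_{P\setminus E}K(z)\,dz\ge\frac{\lambda|B_1|}{2B}\,\epsilon^{b+d}r^dk(r)=:c\,\epsilon^{b+d}r^dk(r),
\]
and the lower bound follows from~\eqref{split}.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:density}}{1.2}}\label{sec:density}

The following lemma supplies the touching ball. It involves neither the kernel nor the equation.

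\begin{lemma}\label{lem:bisect}
Let \(E\) be a Borel set, \(\theta\in(0,1)\), and \(Q\) a closed cube centred at a point of \(\overline E\). If \(|\overline E\cap Q|<\theta|Q|\), then there is a point \(y\) with \(r:=\dist(y,E)>0\) such that
\[
 B_{2r}(y)\subset Q\qquad\text{and}\qquad|E\cap B_{2r}(y)|\le\theta(16r)^d.
\]
\end{lemma}

\begin{proof}
Let \(u=\dist(\cdot,E)\). The sets \(\{u<\tau\}\) decrease to \(\overline E\) as \(\tau\to0^+\), so we can fix \(\tau>0\) such that \(U=\{u<\tau\}\) satisfies \(|U\cap Q|<\theta|Q|\). Cut \(Q_0=Q\) into \(2^d\) equal cubes, keep one in which \(U\) has the least measure, and repeat. This gives nested cubes \(Q_j\), with centres \(y_j\) and sides \(\ell_j=2^{-j}\ell_0\), such that
\[
 |U\cap Q_j|<\theta\ell_j^d\qquad\text{for all }j\ge0.
\]
In particular, no \(Q_j\) is contained in \(U\), so \(u(y_j)\ge\tau-\sqrt d\,\ell_j\). The inequality \(u(y_j)\le\ell_j/8\) therefore fails for large \(j\), while it holds for \(j=0\). Thus, for some \(j\),
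\[
 u(y_j)\le\ell_j/8\qquad\text{and}\qquad u(y_{j+1})>\ell_j/16.
\]
By continuity, the segment from \(y_j\) to \(y_{j+1}\) contains a point \(y\) at which \(r=u(y)\) lies in \([\ell_j/16,\ell_j/8]\). This segment is at distance \(\ell_j/4\) from \(\partial Q_j\). Hence \(B_{2r}(y)\subset Q_j\), and
\[
 |E\cap B_{2r}(y)|\le|U\cap Q_j|<\theta\ell_j^d\le\theta(16r)^d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let \(c\) and \(C\) be as in Lemma~\ref{lem:touch}. Since \(b+d<0\), we can fix \(\epsilon\in(0,1)\), depending only on \(M\) and the data, such that \(c\,\epsilon^{b+d}-C>BM\). Put \(\theta=\frac14|B_1|(\epsilon/16)^d<1\), and let \(Q\subset B_{R/4}\) be a closed cube of side \(R/(4\sqrt d)\) centred at the origin.

Suppose that \(|\overline E\cap Q|<\theta|Q|\). Take \(y\) and \(r\) from Lemma~\ref{lem:bisect}, and let \(x\) be a point of \(\overline E\) nearest to \(y\). Then \(B_r(y)\cap E=\varnothing\) and \(x\in\partial E\cap\partial B_r(y)\). Moreover, \(B_{\epsilon r}(x)\subset B_{2r}(y)\subset B_{R/4}\), so \(r<R\) and
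\[
 |E\cap B_{\epsilon r}(x)|\le\theta(16r)^d=\tfrac14|B_{\epsilon r}|.
\]
By Lemma~\ref{lem:touch} and~\eqref{almost},
\[
 \curv_{K,E}(x)>BMr^dk(r)\ge MR^dk(R),
\]
which contradicts the viscosity inequality at \(x\). Therefore
\[
 |\overline E\cap B_{R/4}|\ge\theta|Q|=\delta|B_R|,
 \qquad\text{where }\delta=\frac14\Bigl(\frac{\epsilon}{64\sqrt d}\Bigr)^d.
\]
The last assertion follows because \(\overline E\setminus E\subset\partial E\).
\end{proof}

We now deduce the corollaries and the model case.

\begin{proof}[Proof of Corollary~\ref{cor:scales}]
For \(r\) in the stated range, \(B_{r/2}\subset B_R\), and~\eqref{K4} gives \(R^dk(R)\le Lr^dk(r)\) with \(L=\max\{1,B,2/A\}\). Apply Theorem~\ref{thm:density} with \(r\) and \(LM\) in place of \(R\) and \(M\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global} and Theorem~\ref{thm:model}]
For every \(\bar r>0\), the function \(k(t)=t^{-d-s}\) satisfies~\eqref{K2}--\eqref{K4} with \(T_k=1/s\), \(A=B=1\), \(a=-d-(1+s)/2\), and \(b=-d-s/2\). So Theorem~\ref{thm:density} applies with \(M=0\) at every radius, with the same constant. Theorem~\ref{thm:model} is a special case, since a \(C^{1,\alpha}\) boundary is a null set and a pointwise solution is a viscosity subsolution.
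\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
By Corollary~\ref{cor:global}, both \(|E\cap B_r|\) and \(|B_r\setminus E|\) are at least \(c_0r^d\), with \(c_0=c_0(d,s,\lambda,\Lambda)>0\). If \(\alpha<1\), then directly from the definition,
\[
 \Per_\alpha(E;B_r)\ge(2r)^{-d-\alpha}\,|E\cap B_r|\,|B_r\setminus E|\ge2^{-d-\alpha}c_0^2\,r^{d-\alpha}.
\]
If \(\alpha=1\), we use instead the relative isoperimetric inequality
\[
 \Per_1(E;B_r)\ge c(d)\min\{|E\cap B_r|,|B_r\setminus E|\}^{(d-1)/d},
\]
see \cite[Proposition 12.37]{Mag12}; for \(d=1\), it says that the perimeter is bounded below when both measures are positive. In either case, we conclude because \(\Per_\alpha(B_r;\R^d)=r^{d-\alpha}\Per_\alpha(B_1;\R^d)\).
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:fat}}{1.6}}\label{sec:fat}

It remains to see that the curvature is infinite wherever \(E\) has density zero. For this we sum over dyadic shells, as in \cite[Section 4]{KT26}.

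\begin{lemma}\label{lem:zero}
Let \(E\) be a Borel set and \(x\in\partial E\). If \(|E\cap B_\rho(x)|=o(\rho^d)\) as \(\rho\to0^+\), then \(\curv_{K,E}(x)=+\infty\).
\end{lemma}

\begin{proof}
Denote the integral in~\eqref{H} by \(I(\rho)\). By~\eqref{K1}, \eqref{K3}, and~\eqref{K4}, as \(\rho\to0^+\),
\begin{align*}
 I(\rho)-I(2\rho)
 &\ge\lambda k(2\rho)\,|B_{2\rho}\setminus B_\rho|-2\Lambda k(\rho)\,|E\cap B_{2\rho}(x)|\\
 &\ge\bigl(2^aA\lambda|B_1|-o(1)\bigr)\rho^dk(\rho).
\end{align*}
The right-hand side tends to \(+\infty\), by~\eqref{K4} and \(b+d<0\). Hence there is \(\rho_0>0\) such that \(I(\rho)\ge I(2\rho)+1\) for all \(\rho\le\rho_0\). Since \(I\) is bounded on \([\rho_0,2\rho_0]\), iterating this inequality shows that \(I(\rho)\to+\infty\) as \(\rho\to0^+\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
By~\eqref{closure} and the assumption \(|E\cap B_R|<\delta|B_R|\), the subset \((\overline E\setminus E)\cap B_{R/4}\) of \(\partial E\) has positive measure. The Lebesgue density theorem states that \(|E\cap B_\rho(x)|=o(\rho^d)\) as \(\rho\to0^+\) for almost every \(x\notin E\). So Lemma~\ref{lem:zero} applies at almost every point of this subset.
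\end{proof}

\end{document}
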